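\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}

\title{Vertex splitting, global rigidity and squared distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cruickshank's theorem, conjectured by Whiteley,
that generic global rigidity in \(\R^d\) is preserved by nontrivial
vertex splits. If two equivalent frameworks share an equilibrium stress,
then its stress matrix annihilates the difference of their squared
distance matrices. After a vertex split, counting zeros in each column
shows that this difference vanishes. The proof needs no criterion for
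coincident rigidity and no nondegenerate stress. The same count also
recovers Cruickshank's result that the split graph is coincident rigid.
\end{abstract}

\maketitle

\section*{Statement on the use of artificial intelligence}

This paper and its proofs were produced by Claude, an AI system, in
response to a request for a simpler proof of the main theorem of
\cite{Cruickshank}. No human verification is claimed.

\section{Introduction and statement of main results}

A vertex split replaces one vertex of a graph by two adjacent vertices,
which share out its neighbours and keep \(d-1\) of them in common.
Generic rigidity in \(\R^d\) survives this operation by a theorem of
Whiteley \cite{Whiteley}. He conjectured that generic global rigidity
does too, provided that neither new vertex has degree less than \(d+1\);
see \cite{ConnellyWhiteley}. Jord\'an and Szabadka
\cite{JordanSzabadka} settled the case \(d=2\). In higher dimensions the
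conclusion was first obtained under extra hypotheses. Connelly
\cite{ConnellyNotes} and Cruickshank, Jackson and Tanigawa \cite{CJT}
assumed an infinitesimally rigid realisation in which the two new
vertices coincide. Jord\'an and Tanigawa \cite{JordanTanigawa} assumed a
maximum-rank stress whose forces at the vertex being split are
nondegenerate.

Cruickshank \cite{Cruickshank} recently proved the conjecture by showing
that these hypotheses always hold. His paper contains two proofs, which
it attributes to ChatGPT, and they are the only ones we know of. The
shorter one translates coincident rigidity into a condition on partial
forces, meets that condition by deforming a framework together with its
stress matrix, and then invokes \cite{CJT}. Our proof omits all three
steps. We compare a generic realisation of the split graph directly with
an equivalent one, and show that all their distances agree.

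\subsection{Frameworks and stresses}

Throughout, \(d\geq1\) is fixed and graphs are finite and simple. We
write \(N_G(i)\) for the set of neighbours of \(i\), and \(G/uv\) for
the simple graph obtained by contracting the edge \(uv\).

A \emph{realisation} of \(G\) is a map \(p:V(G)\to\R^d\), and \((G,p)\)
is then a \emph{framework}. It is \emph{generic} if the coordinates of
\(p\) are algebraically independent over \(\Q\). Realisations \(p,q\)
are \emph{equivalent} if \(\|p_i-p_j\|=\|q_i-q_j\|\) for all edges
\(ij\), and \emph{congruent} if this holds for all pairs \(i,j\). We
call \((G,p)\) \emph{globally rigid} if equivalence to \(p\) implies
congruence to \(p\), and \(G\) \emph{generically globally rigid} if all
its generic frameworks are globally rigid.

The \emph{rigidity matrix} \(R(G,p)\) represents the linear map
\[
  h\longmapsto\bigl((p_i-p_j)\cdot(h_i-h_j)\bigr)_{ij\in E(G)},
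  \qquad h:V(G)\to\R^d.
\]
Its rank is largest when \(p\) is generic. Its kernel consists of the
\emph{infinitesimal motions}, and contains the \emph{trivial} motions
\(h_i=a+Kp_i\) with \(K\) skew-symmetric. These form a space of
dimension \(\binom{d+1}{2}\) when \(p\) affinely spans \(\R^d\). If
there are no other motions, \((G,p)\) is \emph{infinitesimally rigid}.
We use two standard facts. A generic globally rigid framework is
infinitesimally rigid \cite{AsimowRoth}. If it has more than \(d\)
vertices, then each has degree at least \(d\), since a vertex of smaller
degree could move on its own.

A \emph{weighting} of \(G\) is any vector \(\omega\in\R^{E(G)}\). It
defines a symmetric matrix \(\Omega_\omega\) with zero row and column
sums by
\[
  (\Omega_\omega f)_i=\sum_{j\in N_G(i)}\omega_{ij}(f_i-f_j),
  \qquad f\in\R^{V(G)}.
\]
We say that \(\omega\) \emph{balances} \(p\) at \(i\) if
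\(\sum_{j\in N_G(i)}\omega_{ij}(p_i-p_j)=0\). An \emph{(equilibrium)
stress} of \((G,p)\) is a weighting that balances \(p\) at every vertex,
that is, one with \(\omega^TR(G,p)=0\).

The only deep result we need is the following theorem of Connelly and of
Gortler, Healy and Thurston, on which \cite{Cruickshank} also relies.

\begin{theorem}[\cite{Connelly,GHT}]\label{thm:ght}
Let \((G,p)\) be a generic globally rigid framework in \(\R^d\) with at
least \(d+1\) vertices. Then
\begin{enumerate}
\item \(G\) is generically globally rigid;
\item \((G,p)\) has a stress \(\omega\) such that \(\ker\Omega_\omega\)
consists exactly of the affine functions \(i\mapsto a\cdot p_i+b\).
\end{enumerate}
\end{theorem}

Part (2) is usually phrased as \(\rank\Omega_\omega=|V(G)|-d-1\). When
there are exactly \(d+1\) vertices, \(G\) is complete and one takes
\(\omega=0\).

\subsection{Main results}

We prove the vertex splitting theorem in a form that allows any number
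of additional common neighbours. It comprises Theorem~1.2 and
Corollary~1.5 of \cite{Cruickshank}.

\begin{theorem}\label{thm:global}
Let \(d\geq1\), and let \(uv\) be an edge of a graph \(G\) such that
\(u\) and \(v\) both have degree at least \(d+1\) and have at least
\(d-1\) common neighbours. If \(H=G/uv\) is generically globally rigid
in \(\R^d\), then so is \(G\).
\end{theorem}

The method also yields the statement through which
Theorem~\ref{thm:global} was first proved
\cite[Theorem~1.3]{Cruickshank}. Here it is a by-product, and plays no
part in the proof of Theorem~\ref{thm:global}.

\begin{theorem}\label{thm:coincident}
With \(G\) and \(H\) as in Theorem~\ref{thm:global}, let \(p\) be a
generic realisation of \(H\). Let \(P\) be the realisation of \(G\) that
places both \(u\) and \(v\) at the position of the contracted vertex and
agrees with \(p\) elsewhere. Then \((G,P)\) is infinitesimally rigid.
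\end{theorem}

We do not reprove the separate theorem of \cite{Cruickshank} on the
existence of nondegenerate stresses.

Several ingredients have earlier sources. Lemma~\ref{lem:shared} is due
to Connelly \cite{Connelly}. The limit in Section~\ref{sec:split} is
Whiteley's argument for rigidity \cite{Whiteley}, and stresses are
carried through a split in a similar way in
\cite{ConnellyNotes,JordanTanigawa} and
\cite[Section~2]{Cruickshank}. Lemma~\ref{lem:identity} and the counting
of zeros are close to arguments that exclude affine flexes in the
presence of a maximum-rank stress
\cite{AlfakihYe,AlfakihNguyen,CGT}, and to the use of the Strong Arnold
Property in \cite{LaurentVarvitsiotis}. What we add is the observation
that this count still works after a vertex split, although the stress
obtained there is not known to have maximum rank.

Section~\ref{sec:distances} gives a criterion for two equivalent
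realisations of \(G\) to be congruent. Section~\ref{sec:split} finds a
stress that satisfies it, and proves Theorem~\ref{thm:global}.
Section~\ref{sec:coincident} proves Theorem~\ref{thm:coincident}.

\section{Shared stresses and squared distances}\label{sec:distances}

\subsection{Equivalent frameworks}

The first two lemmas hold for every graph \(G\). The first is known, but
its proof is short enough to include.

\begin{lemma}[Connelly \cite{Connelly}]\label{lem:shared}
If \(P\) is a generic realisation of \(G\) and \(Q\) is equivalent to
\(P\), then every stress of \((G,P)\) is a stress of \((G,Q)\).
\end{lemma}

\begin{proof}
Let \(x\) be one of the coordinates of \(P\). By genericity,
\(\partial/\partial x\) is a derivation of the field generated by these
coordinates, and in characteristic zero it extends to a derivation
\(D:\R\to\R\). Applying \(D\) to the equations
\(\|P_i-P_j\|^2=\|Q_i-Q_j\|^2\), \(ij\in E(G)\), gives
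\(R(G,P)\,DP=R(G,Q)\,DQ\). The left side is the column of \(R(G,P)\)
indexed by \(x\). Thus the column space of \(R(G,P)\) lies in that of
\(R(G,Q)\). Since \(R(G,P)\) has the largest possible rank, the two
spaces are equal, and so are their orthogonal complements.
\end{proof}

For realisations \(P,Q\) of \(G\), define a symmetric matrix \(\Delta\)
by
\begin{equation}\label{eq:delta}
  \Delta_{ij}=\|P_i-P_j\|^2-\|Q_i-Q_j\|^2\qquad(i,j\in V(G)).
\end{equation}

\begin{lemma}\label{lem:identity}
If \(P\) and \(Q\) are equivalent and a weighting \(\sigma\) balances
both of them at a vertex \(i\), then row \(i\) of
\(\Omega_\sigma\Delta\) is zero.
\end{lemma}

\begin{proof}
For any vertices \(j,k\),
\[
  \|P_i-P_k\|^2-\|P_j-P_k\|^2
  =2(P_i-P_j)\cdot(P_i-P_k)-\|P_i-P_j\|^2.
\]
Multiply by \(\sigma_{ij}\) and sum over \(j\in N_G(i)\). The inner
products cancel because \(\sigma\) balances \(P\) at \(i\), leaving
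\[
  \sum_{j\in N_G(i)}\sigma_{ij}
     \bigl(\|P_i-P_k\|^2-\|P_j-P_k\|^2\bigr)
  =-\sum_{j\in N_G(i)}\sigma_{ij}\|P_i-P_j\|^2.
\]
The same holds for \(Q\), with the same right side. Subtracting gives
\((\Omega_\sigma\Delta)_{ik}=0\).
\end{proof}

\subsection{A criterion for congruence}

From now on \(G,u,v,H\) satisfy the hypotheses of
Theorem~\ref{thm:global}. Let \(w\) be the contracted vertex, and put
\[
  U=V(G)\setminus\{u,v\}=V(H)\setminus\{w\}.
\]
Each of \(u,v\) has at least \(d\) neighbours in \(U\). In particular
\(H\) has more than \(d\) vertices, so its minimum degree is at least
\(d\). Hence each vertex of \(U\) has at least \(d-1\) neighbours in
\(U\).

For a weighting \(\sigma\) of either \(G\) or \(H\), let \(L_\sigma\) be
the principal submatrix of \(\Omega_\sigma\) indexed by \(U\). Call
\(\sigma\) \emph{good} if
\begin{equation}\label{eq:good}
  \text{no nonzero vector in \(\ker L_\sigma\) has \(d\) or more zero
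  entries.}
\end{equation}
Equivalently, every \(|U|-d\) columns of \(L_\sigma\) are linearly
independent. So goodness is an open condition on \(\sigma\). For a
weighting of \(G\), it does not depend on \(\sigma_{uv}\).

\begin{proposition}\label{prop:congruent}
Let \(P,Q\) be equivalent realisations of \(G\). If a good weighting
\(\sigma\) of \(G\) balances both at every vertex of \(U\), then \(P\)
and \(Q\) are congruent.
\end{proposition}

\begin{proof}
We show that the matrix \(\Delta\) of \eqref{eq:delta} is zero. If a
column \(f\) of \(\Delta\) has \(f_u=f_v=0\), then
Lemma~\ref{lem:identity} gives \(L_\sigma(f|_U)=0\). By
\eqref{eq:good}, therefore, \emph{a column that vanishes at \(u\), at
\(v\) and at \(d\) vertices of \(U\) is zero}. Moreover, column \(k\)
vanishes at \(k\) and at all neighbours of \(k\).

Column \(u\) vanishes at \(u\), at \(v\) and at the \(d\) or more
neighbours of \(u\) in \(U\), so it is zero. Likewise column \(v\) is
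zero. Since \(\Delta\) is symmetric, every column now vanishes at \(u\)
and \(v\). For \(k\in U\), column \(k\) also vanishes at \(k\) and at
the \(d-1\) or more neighbours of \(k\) in \(U\), so it too is zero.
\end{proof}

\section{Proof of the main theorem: carrying a stress through the split}
\label{sec:split}

It remains to find a generic framework of \(G\) with a good stress. We
obtain one by pulling \(u\) and \(v\) slightly apart.

Fix common neighbours \(c_1,\ldots,c_{d-1}\) of \(u\) and \(v\). Let
\(p\) be a generic realisation of \(H\), and let \(z\in\R^d\) be such
that
\begin{equation}\label{eq:basis}
  z,\ p_w-p_{c_1},\ \ldots,\ p_w-p_{c_{d-1}}
  \quad\text{is a basis of }\R^d.
\end{equation}
For \(t\in\R\), define a realisation \(P^t\) of \(G\), which affinely
spans \(\R^d\), by
\[
  P^t_u=p_w+tz,\qquad P^t_v=p_w,\qquad P^t_i=p_i\quad(i\in U).
\]
For \(y\in\R^d\), let \(r(y)\) be the row vector representing
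\(h\mapsto y\cdot(h_u-h_v)\). Row \(uv\) of \(R(G,P^t)\) is \(t\,r(z)\).
Let \(R_t\) be the matrix obtained by replacing this row with \(r(z)\).

\begin{lemma}\label{lem:split}
\leavevmode
\begin{enumerate}
\item Every vector in \(\ker R_0\) is a trivial motion of \((G,P^0)\).
\item There is a good weighting \(\sigma\) of \(G\) with
\(\sigma^TR_0=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
In \(R_0\), row \(uv\) is \(r(z)\), and row \(uc_j\) minus row \(vc_j\)
is \(r(p_w-p_{c_j})\). By \eqref{eq:basis}, every \(r(y)\) is a linear
combination of these \(d\) vectors.

(1) It follows that each \(h\in\ker R_0\) has \(h_u=h_v\). Thus \(h\)
defines an infinitesimal motion of \((H,p)\), which must be trivial.

(2) Let \(\omega\) be the stress of \((H,p)\) given by
Theorem~\ref{thm:ght}(2). We first check that it is good. Take
\(f\in\ker L_\omega\) with \(d\) zero entries, and extend it by
\(f_w=0\). The vector \(\Omega_\omega f\) vanishes on \(U\) and its
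entries sum to zero, so \(\Omega_\omega f=0\). Hence \(f\) is an affine
function of \(p\). It vanishes at \(d+1\) generic points, so \(f=0\).

Choose a weighting \(\sigma\) of \(G\) that agrees with \(\omega\) on
edges inside \(U\) and satisfies
\begin{equation}\label{eq:lift}
  \sigma_{ui}+\sigma_{vi}=\omega_{wi}\qquad(i\in N_H(w)),
\end{equation}
where a missing edge has weight zero. Every such \(\sigma\) has
\(L_\sigma=L_\omega\), and so is good. Since \(\omega\) is a stress of
\((H,p)\), the vector \(\sigma^TR_0\) is zero in the columns of \(U\),
and its blocks at \(u\) and \(v\) sum to zero. Thus
\(\sigma^TR_0=r(y)\) for some \(y\). Write
\(y=\alpha z+\sum_j\alpha_j(p_w-p_{c_j})\). Subtract \(\alpha\) from
\(\sigma_{uv}\), and move weight \(\alpha_j\) from \(uc_j\) to \(vc_j\)
for each \(j\). This preserves \eqref{eq:lift} and makes
\(\sigma^TR_0=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
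Choose \(p\) and \(z\) with all their coordinates algebraically
independent over \(\Q\). Then \eqref{eq:basis} holds, and \(P^t\) is
generic for every rational \(t\neq0\).

Put \(\rho=d|V(G)|-\binom{d+1}{2}\). Lemma~\ref{lem:split}(1) gives
\(\rank R_0\geq\rho\), and hence \(\rank R_t\geq\rho\) for small \(t\).
On the other hand, trivial motions lie in \(\ker R_t\) for every \(t\).
So \(R_t\) has constant rank \(\rho\) near \(t=0\), and its left kernel
varies continuously there. As goodness is an open condition,
Lemma~\ref{lem:split}(2) gives a rational \(t\neq0\) and a good
weighting \(\sigma\) with \(\sigma^TR_t=0\). Dividing \(\sigma_{uv}\) by
\(t\) turns \(\sigma\) into a good stress of the generic framework
\((G,P^t)\).

Let \(Q\) be equivalent to \(P^t\). By Lemma~\ref{lem:shared},
\(\sigma\) is also a stress of \((G,Q)\), so \(Q\) is congruent to
\(P^t\) by Proposition~\ref{prop:congruent}. Hence \((G,P^t)\) is
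globally rigid, and Theorem~\ref{thm:ght}(1) shows that \(G\) is
generically globally rigid.
\end{proof}

\section{Coincident frameworks}\label{sec:coincident}

Proposition~\ref{prop:congruent} does not require \(P\) or \(Q\) to be
generic. We apply it to the two realisations obtained by adding and
subtracting an infinitesimal motion, the standard averaging construction
(see \cite{ConnellyWhiteley}). The step of differentiating the motion
equations is taken from the first proof in \cite{Cruickshank}.

\begin{proof}[Proof of Theorem~\ref{thm:coincident}]
Let \(h\) be an infinitesimal motion of \((G,P)\), and put
\(z=h_u-h_v\). If \(z=0\), then \(h\) defines a motion of \((H,p)\) and
is trivial. Suppose that \(z\neq0\). The equations on \(uc_j\) and
\(vc_j\) make \(z\) orthogonal to each \(p_w-p_{c_j}\), so
\eqref{eq:basis} holds. With this \(z\) we have \(P^0=P\), and
Lemma~\ref{lem:split}(2) gives a good \(\sigma\) with
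\(\sigma^TR_0=0\). Then
\[
  0=\sigma^TR_0h=\sigma_{uv}\|z\|^2,
\]
so \(\sigma_{uv}=0\) and \(\sigma\) is a stress of \((G,P)\).

Fix \(k\in U\) and a coordinate \(x\) of \(p_k\). As in
Lemma~\ref{lem:shared}, take a derivation \(D\) of \(\R\) with \(Dx=1\)
that kills the other coordinates of \(p\). Applying \(D\) to
\(R(G,P)h=0\) gives \(R(G,DP)h+R(G,P)\,Dh=0\), and so
\(\sigma^TR(G,DP)h=0\). Since \(DP\) has just one nonzero entry, this
says that the corresponding coordinate of
\(\sum_{j\in N_G(k)}\sigma_{kj}(h_k-h_j)\) is zero. Thus \(\sigma\)
balances \(h\), and hence both \(P+h\) and \(P-h\), at every vertex of
\(U\).

For the pair \(P+h\), \(P-h\), the matrix \eqref{eq:delta} has entries
\[
  \Delta_{ij}=4(P_i-P_j)\cdot(h_i-h_j).
\]
These vanish on edges, so Proposition~\ref{prop:congruent} gives
\(\Delta=0\). In particular,
\[
  0=\Delta_{uj}-\Delta_{vj}=4(p_w-p_j)\cdot z\qquad(j\in U).
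\]
The vectors \(p_w-p_j\) span \(\R^d\), so \(z=0\), a contradiction.
\end{proof}

\end{document}
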